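\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand\la{\lambda}
\newcommand\w{\omega}
\newcommand\Om{\Omega}
\newcommand\io{\iota}
\newcommand\BF{\mathbf F}
\newcommand\BZ{\mathbf Z}
\newcommand\Fq{{\mathbf F}_q}
\newcommand\Ql{\bar{\mathbf Q}_l}
\newcommand\CE{\mathcal E}
\newcommand\CF{\mathcal F}
\newcommand\CK{\mathcal K}
\newcommand\CL{\mathcal L}
\newcommand\CM{\mathcal M}
\newcommand\CP{\mathcal P}
\newcommand\Fg{\mathfrak g}
\newcommand\Fn{\mathfrak n}
\newcommand\iv{^{-1}}
\newcommand\wt{\widetilde}
\newcommand\wh{\widehat}
\newcommand\ol{\overline}
\newcommand\IC{\operatorname{IC}}
\newcommand\ind{\operatorname{ind}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\sgn{\operatorname{sgn}}
\newcommand\Wh{\operatorname{Wh}}
\newcommand\codim{\operatorname{codim}}
\newcommand\para[1]{\par\medskip\textbf{#1}\ }
\newenvironment{stmt}[1]{\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}

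\begin{document}
\title[Lusztig's conjecture via twisted characters]
{Lusztig's conjecture for finite special linear groups via twisted characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Shoji's theorem that the almost characters of
$SL_n(\Fq)$ are, up to explicit scalars, the characteristic functions of
character sheaves. The proof works for every $q$ and in every characteristic.
It compares twisted characters of $GL_n(\Fq)$ with irreducible characters of
$GL_{n/d}(\Fq)$, and it gives the scalars in closed form as fourth roots of unity.
\end{abstract}
\maketitle

\addtocounter{section}{-1}
\section{Introduction}

Let $G=SL_n$ over a finite field $\Fq$ of characteristic $p$, with Frobenius map
$F$. The class functions on $G^F$ have an orthonormal basis formed by the almost
characters, and another formed by the characteristic functions of character
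sheaves. Lusztig's conjecture predicts that the two agree up to scalars.
Shoji [S3, Theorems 7.9 and 8.6] proved this for $SL_n$ and its Levi subgroups,
and determined the scalars, when $p$ is not too small. His proof uses Shintani
descent [S2], modified generalized Gelfand-Graev characters, and Lusztig's
comparison [L4] of twisted induction with induction of character sheaves. The
scalars are first found for large $q$ and then specialized. Bonnaf\'e [B] treated
all groups of type $A$, for any $p$ and large $q$. See [Ge] for the present state
of the restriction on $q$ in the comparison theorem.

In this paper we prove Shoji's theorem for all $p$ and $q$ by a shorter route. Let
$\w$ be a character of $\Fq^*$ of order $d$, and let $n=dm$. Consider the functions
on $GL_n(\Fq)$ with $f(hgh\iv)=\w(\det h)f(g)$. They have a basis of twisted
characters, one for each irreducible representation fixed by tensoring with
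$\w\circ\det$. Intersection cohomology gives an isometry $\io$ from the class
functions on $GL_m(\Fq)$ onto this space. We check that $\io$ respects
Harish-Chandra induction, Lusztig series and, up to Gauss sums, the Whittaker
coefficient. These three properties force $\io$ to send irreducible characters to
multiples of twisted characters (Theorem 3.3). Restriction to $SL_n$ and Fourier
inversion on a cyclic group then give the conjecture, together with the matching
of parameters and the scalars (Theorem 4.3).

The proof uses only the character theory of $GL_n(\Fq)$ and the general facts on
character sheaves stated in 2.1. Section 5 is not needed for it. That section
shows that our almost characters are those of [S3], and converts between the two
normalizations.

Several ideas come from earlier work. Decomposing class functions under diagonal
automorphisms, and testing the pieces against ordinary Gelfand-Graev characters,
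is central in [DLM1], [DLM2] and [B]. Formula (3.2.1) is a form of the duality
between Gelfand-Graev characters and regular unipotent classes in [DLM1]. For
unipotently supported functions the link with $GL_{n/d}$ appears in
[DLM3, Theorem 8.1]. Twisted characters and the function $\kappa$ of 2.3 are finite
analogues of constructions in endoscopy [Kz], [Ko]. Lemma 2.5 is a monodromy
argument of a familiar kind (cf.\ [MV]), the triangularity in Theorem 3.3 is the
usual one for Schur functions [M], [Z], and Lemma 5.3 adapts the root exchange of
[GGS].

\par\bigskip\noindent
{\bf Some notations.}
We put $k=\ol\BF_q$, identify $\Ql$ with $\mathbf C$, and fix a non-trivial
additive character $\psi$ of $\Fq$. For a finite abelian group $\Om$ with an action
of $F$, we write $\Om^\wedge$, $\Om^F$, $\Om_F$ for the characters, the invariants
and the coinvariants. A Weil structure on a complex $K$ is an isomorphism
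$F^*K\to K$, and $[K]$ is the resulting trace function. We omit shifts, so that
$\IC(\ol Y,\CF)$ restricts to $\CF$ in degree $0$. The perverse shift would
multiply its trace function by $(-1)^{\dim Y}$.

\par\bigskip
{\bf Contents}
\par\medskip
1. Parametrization of irreducible characters\par
2. Character sheaves\par
3. Character formula for twisted characters\par
4. Lusztig's conjecture\par
5. Parametrization of almost characters

\section{Parametrization of irreducible characters}

\para{1.1.}
We treat the same groups as [S3]. Thus
$\wt G=GL_{n_1}\times\cdots\times GL_{n_r}\subset GL_n$ with $n=\sum n_i$, and
$G=\wt G\cap SL_n$. The map $F$ is the standard Frobenius map followed by a
permutation of the factors. We have
$\wt G^F=\prod_jGL_{n_j}(\BF_{q^{e_j}})$, where $j$ runs over representatives of
the cycles of the permutation and $e_j$ is the length of the cycle.

Let $X$ be the group of Kummer local systems on $k^*$. It is isomorphic to $k^*$,
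so it is divisible. Each $\theta\in X$ is trivialized at $1$, and $\theta[x]$
denotes its stalk at $x$. There are canonical, mutually compatible identifications
\[
\theta[x]\otimes\theta[y]=\theta[xy],\qquad
\theta[x]\otimes\theta'[x]=(\theta\theta')[x],\qquad
\theta[x^a]=\theta^a[x].
\]
The map $F$ acts on $X$ by $\theta\mapsto\theta^q$. Trace functions identify
$X^{F^e}$ with the character group of $\BF_{q^e}^*$. For $s\in X^n$ put
$\CL_s=s_1\boxtimes\cdots\boxtimes s_n$.

\para{1.2.}
We recall the characters of $GL_n(\Fq)$ from [Gr], [LS], [M, IV] and [Z].
A {\it label} of size $n$ is a map $\la$ from $X$ to the set of partitions with
$\sum_\theta|\la(\theta)|=n$. Let $s(\la)$ be the multiset containing each $\theta$
exactly $|\la(\theta)|$ times. We order it when convenient. Define actions of $F$
and of $\xi\in X$ on labels by $(F\la)(\theta^q)=\la(\theta)$ and
$(\xi\la)(\xi\theta)=\la(\theta)$.

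For a partition $\beta$ and a set $D$ of size $|\beta|$, let $E_\beta(D)$ be the
Specht module of the symmetric group of $D$. It is functorial for bijections, and
trivial if $\beta$ has one part. We write $\sgn(D)$ for the sign module. For
$s=s(\la)$ put $E_\la=\bigotimes_\theta E_{\la(\theta)}(\{i\mid s_i=\theta\})$.
The irreducible characters are indexed by the $F$-stable labels:
\[
\tag{1.2.1}
\pi_\la=|W_s|\iv\sum_w\sgn(w)\Tr(w,E_\la)R_{T_w}(\theta_w).
\]
Here $W_s$ is the stabilizer of $s$ in $\mathfrak S_n$, the sum is over the
permutations carrying $s$ to $s^q$, and $\theta_w$ is the character of $T_w^F$
defined by $\CL_s$. The Lusztig series of $\pi_\la$ is given by $s(\la)$, and
$\pi_{\xi\la}=(\xi\circ\det)\pi_\la$ for $\xi\in X^F$. We also write $\pi_\la$ for
the representation.

Let $U$ be the upper unitriangular group. For a partition $\mu$ of $n$, define a
character of $U^F$ by $\psi_\mu(u)=\psi(\sum u_{i,i+1})$, where the sum omits
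$i=\mu_1,\mu_1+\mu_2,\dots$. Call $\la$ {\it generic} if each $\la(\theta)$ has at
most one part. Then $\pi_\la$ has a $\psi_{(n)}$-eigenvector if and only if $\la$
is generic.

For any $\la$, let $\la_j$ be the generic label formed by the $j$-th parts of the
$\la(\theta)$, and let $\mu_j$ be its size. Write $\tau\ge\la$ if $s(\tau)=s(\la)$
and each $\tau(\theta)$ dominates $\la(\theta)$. Harish-Chandra induction, written
$\circ$, satisfies
\[
\tag{1.2.2}
\pi_{\la_1}\circ\pi_{\la_2}\circ\cdots\in\pi_\la+\sum_{\tau>\la}\BZ\pi_\tau.
\]
For $\mu=(\mu_1,\mu_2,\dots)$, the $\psi_\mu$-eigenspace of $\pi_\la$ has dimension
one [Z, \S12]. We call it the {\it Whittaker line}.

For general $\wt G$, a label is a tuple of labels of sizes $n_1,\dots,n_r$. The
group $X$ acts diagonally, and $F$ also permutes the components. We apply the above
to each factor $GL_{n_j}(\BF_{q^{e_j}})$, with the additive character
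$\psi\circ\Tr$.

\para{1.3.}
Let $\w\in X^F$ have order $d$. Let $C_\w(\wt G^F)$ be the space of functions with
$f(hgh\iv)=\w(\det h)f(g)$, with the usual inner product. Suppose that
$F\la=\la=\w\la$. There is an operator $I$, unique up to a scalar, with
\[
I\pi_\la(h)=\w(\det h)\pi_\la(h)I\qquad(h\in\wt G^F).
\]
It commutes with $G^F$, so we may normalize it to be the identity on the Whittaker
line. Then $I^d=1$. The {\it twisted character} is
\[
\Theta_\la(g)=\Theta^\w_\la(g)=\Tr(\pi_\la(g)I).
\]
By Schur's lemma and the orthogonality of matrix coefficients, the $\Theta_\la$
form an orthonormal basis of $C_\w(\wt G^F)$. Convolution with an irreducible
character is given by
\[
\tag{1.3.1}
\Theta_\la*\pi_\tau=\delta_{\la\tau}\,|\wt G^F|\,\pi_\la(1)\iv\,\Theta_\la.
\]

Let $P_\alpha=L_\alpha U_\alpha$ be the standard parabolic subgroup of $GL_n$ given
by a composition $\alpha$. Averaging over $U_\alpha^F$ defines
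${}^*\!R_\alpha:C_\w(GL_n(\Fq))\to C_\w(L_\alpha^F)$. Its adjoint is given by the
usual formula for Harish-Chandra induction, with coset representatives taken in
$SL_n(\Fq)$. We again write it as $\circ$.

\para{1.4.}
Since $X$ is divisible, every $F$-stable $X$-orbit of labels contains an $F$-stable
label. Fix one such $\la$ in each orbit. Its stabilizer $\Om=\Om_\la$ in $X$ is
finite and cyclic. The label $\xi\la$ is $F$-stable if and only if
$\xi^{q-1}\in\Om$, and the class $x\in\Om_F$ of $\xi^{q-1}$ classifies these labels
modulo $X^F$. Choose $\xi=\xi_x$ for each $x$.

The group $\wt G^F/G^F$ is cyclic. By Clifford theory $\pi_{\xi_x\la}|_{G^F}$ is
multiplicity free, and its constituents are permuted simply transitively by the
quotient $(\Om^F)^\wedge$ of $\wt G^F$. Here $h\in\wt G^F$ maps to the character
$c:\w\mapsto\w(\det h)$. Let $\rho_{1,x}$ be the constituent containing the
Whittaker line, and put $\rho_{c,x}={}^h\rho_{1,x}$. As $\la,c,x$ vary, each
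irreducible character of $G^F$ is obtained once.

For $\eta\in(\Om_F)^\wedge=(\Om^\wedge)^F$ and $\w\in\Om^F$, the {\it almost
character} is
\[
R_{\la,\eta,\w}=|\Om^F|\iv\sum_{c,x}\eta(x)c(\w)\rho_{c,x},
\]
as in [S3, 4.5]. These functions form an orthonormal basis of the class functions
on $G^F$. The operator $I$ acts on $\rho_{c,x}$ by $c(\w)$, so
\[
\tag{1.4.1}
R_{\la,\eta,\w}=|\Om_F|\iv\sum_{x\in\Om_F}\eta(x)\,\Theta^\w_{\xi_x\la}|_{G^F}.
\]

\section{Character sheaves}

\para{2.1.}
We use three known results, each valid for all $p$ and $q$. Let $H$ be a connected
reductive group whose simple factors have type $A$.

\par\medskip\noindent
(A) ([L2, 4.5, 10.3], [L3, 4.8, 23.1].)
Let $L$ be a Levi subgroup of $H$ with derived group $(SL_d)^m$, where $p\nmid d$.
Let $C$ be its regular unipotent class, and $\Sigma=zZ_L^0\times C$ with $z\in Z_L$.
Let $\CE$ be the product of a Kummer local system on $zZ_L^0$ and an
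$L$-equivariant local system of rank one on $C$ which has order $d$ on each factor.
Then $A_0=\IC(\ol\Sigma,\CE)$ is a cuspidal character sheaf. The induced complex
$\ind A_0$ is a direct sum of character sheaves. It is the $\IC$ extension of a
local system on the set of conjugates of those elements of $\Sigma$ whose
semisimple part has connected centralizer $L$.

\par\medskip\noindent
(B) ([L3, 25.2, 25.7].)
Give each $F$-stable character sheaf $A=\IC(\ol Y,\CF)$ of $H$ a Weil structure for
which the Frobenius eigenvalues on the stalks of $\CF$ are roots of unity. Then the
{\it characteristic functions} $\chi_A=q^{(\codim Y)/2}[A]$ form an orthonormal
basis of the class functions on $H^F$.

\par\medskip\noindent
(C) ([Gr], [L1]; see also [S1].)
On $GL_n$, the complex $\ind\CL_s$ induced from a maximal torus, with the Weil
structure defined by $T_w$, has trace function $R_{T_w}(\theta_w)$.

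\para{2.2.}
Let $\CP_m$ be the variety of monic polynomials of degree $m$ with non-zero
constant term. Let $S_m$ be the open set of squarefree ones. We identify a point of
$S_m$ with its set of roots $D$. Ordering the roots gives an
$\mathfrak S_m$-covering $\varpi$ of $S_m$ by an open subset of $T=(k^*)^m$.

For a label $\la$ of size $m$, let $\CF_\la$ be the local system on $S_m$ with
stalks
\[
\tag{2.2.1}
\CF_{\la,D}=\sgn(D)\otimes\bigoplus_{a:D\to X}
\Bigl(\bigotimes_{x\in D}a(x)[x]\otimes
\bigotimes_\theta E_{\la(\theta)}(a\iv(\theta))\Bigr),
\]
where $a$ runs over the maps whose multiset of values is $s=s(\la)$. In other
words, $\CF_\la=\sgn\otimes(\varpi_*\CL_s\otimes E_\la)^{W_s}$. By Clifford theory
the $\CF_\la$ are simple and pairwise non-isomorphic. Those with $s(\la)=s$ are the
simple summands of $\varpi_*\CL_s\simeq\sgn\otimes\varpi_*\CL_s$.
Formula (2.2.1) gives canonical isomorphisms
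\[
\tag{2.2.2}
F^*\CF_\la=\CF_{F\la},\qquad
\CF_{\xi\la,D}=\CF_{\la,D}\otimes\xi\bigl[\textstyle\prod_{x\in D}x\bigr].
\]
They are compatible with each other and with multiplication in $X$.

\para{2.3.}
Until the end of Section 3 we take $\wt G=GL_n$. Fix $\w\in X^F$ of order $d$, with
$n=dm$. The rule $\la^\flat(\theta^d)=\la(\theta)$ is a bijection from the
$\w$-stable labels of size $n$ to all labels of size $m$. It respects $F$, the
order $\ge$ and the operations $\la\mapsto\la_j$.

Let $Y'$ be the set of regular elements $g\in GL_n$ whose characteristic polynomial
is a $d$-th power $P^d$, and put $c(g)=P$. Since $p\nmid d$, the map $P\mapsto P^d$
is a closed embedding. Hence $c:Y'\to\CP_m$ is smooth, and its fibres are conjugacy
classes, so they are connected. Put $Y=c\iv(S_m)$. It has codimension $n-m$.

For a cyclic vector $v$ of $g\in Y'$, put
\[
\Delta(g,v)=\det(g^{n-1}v,\dots,gv,v).
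\]
Any other cyclic vector has the form $b(g)v$ for a polynomial $b$. This change
multiplies $\Delta$ by $\det b(g)=y^d$, where $y$ is the product of the values of
$b$ at the roots of $P$. Now $\w[y^d]=\w^d[y]$ is canonically trivial. So the lines
$\w[\Delta(g,v)]$ glue to a local system $\CK$ of rank one on $Y'$, with a Weil
structure. Its trace function is
\[
\kappa(g)=\w(\Delta(g,v)),
\]
for any rational cyclic vector $v$. For the upper unipotent Jordan block $u_n$ we
have $\kappa(u_n)=1$. For $h\in GL_n$ and $z\in k^*$, the definition gives
\[
\tag{2.3.1}
\CK_{hgh\iv}=\w[\det h]\otimes\CK_g,\qquad
\CK_{zg}=\w[z^{n(n-1)/2}]\otimes\CK_g.
\]

Suppose that $g\in Y'$ is block upper triangular, and that its diagonal blocks
$g_1,g_2$ have characteristic polynomials $P_1^d,P_2^d$. Let $v_1=P_2(g)^dv$, and
let $v_2$ be the image of $v$ in the quotient space. Column operations give
$\Delta(g,v)=\Delta(g_1,v_1)\Delta(g_2,v_2)$. Hence
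\[
\tag{2.3.2}
\CK_g=\CK_{g_1}\otimes\CK_{g_2}.
\]
The identities (2.3.1) and (2.3.2) hold in families and respect Weil structures.

For a local system $\CF$ on $S_m$ put
\[
\IC_\w(\CF)=\IC(\ol Y,\CK\otimes c^*\CF).
\]
When $\w=1$, (C) and (1.2.1) give $[\IC_1(\CF_\la)]=\pi_\la$. In general we define
a linear map
\[
\io:C_1(GL_m(\Fq))\to C_\w(GL_n(\Fq)),\qquad
\io(\pi_\la)=q^{(n-m)/2}[\IC_\w(\CF_\la)].
\]

\begin{stmt}{Proposition 2.4}
{\rm(i)} The map $\io$ is a bijective isometry.

{\rm(ii)} We have $\io(f_1\circ f_2)=\io f_1\circ\io f_2$. Hence, by {\rm(i)},
${}^*\!R_{d\alpha}\,\io=(\io\otimes\cdots\otimes\io)\,{}^*\!R_\alpha$ for every
composition $\alpha$ of $m$.

{\rm(iii)} Let $g\in Y'^F$, and let $g^\flat\in GL_m(\Fq)$ be regular with
characteristic polynomial $c(g)$. Then
$(\io f)(g)=q^{(n-m)/2}\kappa(g)f(g^\flat)$.
\end{stmt}

\begin{proof}
Consider the connected reductive group
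\[
\wh G=\{(g,t)\in GL_n\times k^*\mid\det g=t^d\}.
\]
It satisfies $|\wh G^F|=|GL_n(\Fq)|$. Embed $\ol Y$ in $\wh G$ by taking $t$ to be
the product of the roots of $P$. As $\det$ is a $d$-th power on $\wh G$, (2.3.1)
makes our complexes $\wh G$-equivariant. We form induced complexes in $\wh G$.

Let $L=(GL_d)^m$. The connected centre of its preimage in $\wh G$ consists of the
elements $(z_1,\dots,z_m;\prod z_i)$. By (2.3.1), $\CK$ has order $d$ on the
regular unipotent class of $SL_d$. So for $s\in X^m$ the complex
\[
A_s=\IC_\w(s_1)\boxtimes\cdots\boxtimes\IC_\w(s_m)
\]
is cuspidal as in (A). For $g\in Y$, the flags contributing to $(\ind A_s)_g$
correspond to the orderings of the roots of $c(g)$. Thus (2.3.2) and (A) give
\[
\tag{2.4.1}
\ind A_s=\IC_\w(\varpi_*\CL_s).
\]
Since $c$ is smooth with connected fibres, the $\IC_\w(\CF_\la)$ are simple and
pairwise non-isomorphic. By (2.4.1) they are character sheaves of $\wh G$, so $\io$
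is an isometry by (B). The bijection $\la\mapsto\la^\flat$ shows that its source
and target have the same dimension. This proves (i).

By transitivity, $\ind(\IC_\w(\CF_\la)\boxtimes\IC_\w(\CF_{\la'}))$ is a summand of
a complex (2.4.1). It is therefore determined, with its Weil structure, by its
restriction to $Y$. By (2.3.2) it equals $\IC_\w(\CF)$, where
\[
\CF_D=\bigoplus_{D=D_1\sqcup D_2}\CF_{\la,D_1}\otimes\CF_{\la',D_2}.
\]
So the coefficient of $\io\pi_\tau$ in $\io\pi_\la\circ\io\pi_{\la'}$ is the trace
of Frobenius on $\Hom(\CF_\tau,\CF)$. This does not depend on $\w$, and for $\w=1$
the map $\io$ is the identity. This proves (ii).

Since $c$ is smooth, $\IC_\w(\CF)|_{Y'}=\CK\otimes c^*\IC(\CP_m,\CF)$. Comparing
with the case $\w=1$ gives (iii).
\end{proof}

\begin{stmt}{Lemma 2.5}
Suppose that $F\la=\la=\w\la$. Then $\io(\pi_{\la^\flat})$ is a linear combination
of the $\Theta_\tau$ with $s(\tau)=s(\la)$.
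\end{stmt}

\begin{proof}
Suppose that $\Theta_\tau$ occurs. Then $\io(\pi_{\la^\flat})*\pi_\tau\ne0$ by
(1.3.1). Put $a=s(\la^\flat)$ and $b=s(\tau)$. By the trace formula and (2.4.1),
the convolution $\ind A_a*\ind\CL_b$ on $GL_n$, taken with compact supports, has a
non-zero stalk at some $g$. From here on Weil structures play no role.

This stalk is the compactly supported cohomology of the variety of triples
$(Q,B,y)$, with coefficients $A_a(gy)\otimes\CL_b(y\iv)$. Here $Q$ is a parabolic
subgroup of type $L$, $B$ is a Borel subgroup, $y\in B$ and $gy\in Q$. The fibre
over some pair $(Q,B)$ must have non-zero cohomology. This fibre is a coset of
$B\cap Q$. The group $B\cap Q$ maps onto a Borel subgroup $B_L$ of $L$, with affine
spaces as fibres, and the coefficients are constant along them. After reordering
$b$ we get
\[
H^*_c\bigl(B_L,\ A_a(ly)\otimes\CL_b(y\iv)\bigr)\ne0
\]
for some $l\in L$. We must show that $b$ consists of the $d$-th roots of the $a_i$.
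By the K\"unneth formula we may assume that $m=1$. By the Bruhat decomposition and
(2.3.1) we may assume that $B_L$ is upper triangular and $l$ is a permutation
matrix $w$.

Suppose that a torus $S$ acts on a variety $V$, and that the action map pulls a
complex $K$ back to $\CL\boxtimes K$, with $\CL$ Kummer. Then
\[
H_c^*(S)\otimes H_c^*(V,K)\simeq H_c^*(S,\CL)\otimes H_c^*(V,K).
\]
So $H^*_c(V,K)\ne0$ forces $\CL$ to be trivial. We apply this twice, using (2.3.1).

First let the diagonal torus act on $B_L$ by $y\mapsto w\iv tw\,y\,t\iv$. This
conjugates $wy$ by $t$. We find that $(\w b_1,\dots,\w b_d)$ is a permutation of
$b$. Hence $b=\{\theta,\theta\w,\dots,\theta\w^{d-1}\}$ for some $\theta$. Next let
the scalars act by multiplication. This gives
$a\w^{d(d-1)/2}=\prod b_i=\theta^d\w^{d(d-1)/2}$, so $a=\theta^d$.
\end{proof}

\section{Character formula for twisted characters}

\para{3.1.}
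For a character $\xi$ of $\Fq^*$ put
$\mathcal G(\xi)=\sum_{a\ne0}\xi(a)\psi(-a)$. Define
\[
\gamma=q^{-(d-1)/2}\prod_{i=1}^{d-1}\mathcal G(\w^i).
\]
Since $\mathcal G(\xi)\mathcal G(\xi\iv)=\xi(-1)q$ for $\xi\ne1$, we have
\[
\tag{3.1.1}
\gamma=\begin{cases}
1&\text{if $d$ is odd},\\
\w(-1)^{d(d-2)/8}\,q^{-1/2}\,\mathcal G(\w^{d/2})&\text{if $d$ is even}.
\end{cases}
\]
In particular $\gamma^4=1$. For a function $f$ on $GL_n(\Fq)$ put
\[
\Wh(f)=|U^F|\iv\sum_{u\in U^F}f(u)\psi_{(n)}(u)\iv.
\]
By the normalization in 1.3, $\Wh(\Theta_\la)$ is $1$ if $\la$ is generic and $0$
otherwise.

\begin{stmt}{Lemma 3.2}
For every class function $f$ on $GL_m(\Fq)$ we have $\Wh(\io f)=\gamma^m\Wh(f)$.
\end{stmt}

\begin{proof}
Let $f'\in C_\w(GL_n(\Fq))$. Let $\varphi(a_1,\dots,a_{n-1})$ be its average over
the $u\in U^F$ with $u_{i,i+1}=a_i$ for all $i$. Then $\Wh(f')$ is obtained from
$\varphi$ by applying the operator $q\iv\sum_{a_i}\psi(-a_i)$ in each variable.

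Conjugation by $\operatorname{diag}(x1_i,1_{n-i})$ shows that multiplying $a_i$ by
$x$ multiplies $\varphi$ by $\w^i(x)$. If $d\nmid i$, the operator is therefore
$q\iv\mathcal G(\w^i)$ times evaluation at $a_i=1$. If $d\mid i$, it is the average
over $a_i$ minus evaluation at $a_i=1$. All elements of $U^F$ with superdiagonal
$(1,\dots,1)$ are conjugate under $U^F$, and likewise in each standard Levi
subgroup. Expanding the product of the operators, we get
\[
\tag{3.2.1}
\Wh(f')=q^{(m-n)/2}\gamma^m\sum_\alpha(-1)^{m-l(\alpha)}
({}^*\!R_{d\alpha}f')(u_{d\alpha}).
\]
Here $\alpha$ runs over the compositions of $m$, $l(\alpha)$ is the number of
parts, and $u_{d\alpha}$ has Jordan blocks $u_{d\alpha_1},u_{d\alpha_2},\dots$.

By Proposition 2.4 (ii) and (iii),
$({}^*\!R_{d\alpha}\io f)(u_{d\alpha})=q^{(n-m)/2}({}^*\!R_\alpha f)(u_\alpha)$.
Now compare (3.2.1) for $\io f$ with (3.2.1) for $f$ and $\w=1$.
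\end{proof}

\begin{stmt}{Theorem 3.3}
Suppose that $F\la=\la=\w\la$. Then $\io(\pi_{\la^\flat})=\gamma^m\Theta_\la$.
\end{stmt}

\begin{proof}
Put $f_\la=\gamma^{-m}\io(\pi_{\la^\flat})$. These functions are orthonormal.

Let $\la$ be generic. It is the only generic label with multiset $s(\la)$. By Lemma
2.5, the coefficient of $\Theta_\la$ in $f_\la$ is therefore $\Wh(f_\la)$, which is
$1$ by Lemma 3.2. As $f_\la$ has norm $1$, we get $f_\la=\Theta_\la$.

For any $\la$, put $\Phi=\Theta_{\la_1}\circ\Theta_{\la_2}\circ\cdots$. The generic
case, Proposition 2.4 (ii) and (1.2.2) give
\[
\tag{3.3.1}
\Phi\in f_\la+\sum_{\tau>\la}\BZ f_\tau.
\]
On the other hand,
$\langle\Phi,\Theta_\tau\rangle=
\langle\boxtimes_j\Theta_{\la_j},{}^*\!R_\mu\Theta_\tau\rangle$, with $\mu$ as in
1.2. The function ${}^*\!R_\mu\Theta_\tau$ is the trace, twisted by $I$, on the
$U_\mu^F$-invariants of $\pi_\tau$. Only the isotypic part of
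$\sigma=\boxtimes_j\pi_{\la_j}$ contributes to the inner product. By (1.2.2) this
part is zero unless $\tau\ge\la$. For $\tau=\la$ it is one copy of $\sigma$. Its
Whittaker line is that of $\pi_\la$, so $I$ restricts to the normalized operator of
$\sigma$. Hence
\[
\tag{3.3.2}
\Phi\in\Theta_\la+\sum_{\tau>\la}\Ql\Theta_\tau.
\]
By descending induction, $f_\tau=\Theta_\tau$ for $\tau>\la$. By (3.3.1) and
(3.3.2), $f_\la-\Theta_\la$ lies in the span of these functions. It is also
orthogonal to them, so it is zero.
\end{proof}

\section{Lusztig's conjecture}

\para{4.1.}
Let $\wt G$ and $G$ be as in 1.1. Let $\w\in X^F$ have order $d$ dividing every
$n_i$, and put $m=n/d$ and $G^\flat=\prod GL_{n_i/d}$. We define $Y$, $\CK$, $L$,
$\varpi$, $\io$ and so on as products over the factors. For an $\w$-stable label
$\la$ put $\wt A_\la=\IC_\w(\CF_{\la^\flat})$. By (2.2.2) there is a canonical
isomorphism $\phi:F^*\wt A_\la\to\wt A_{F\la}$.

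If $F\la=\la$, then $[\wt A_\la]$ is the product of the corresponding functions on
the groups $GL_{n_j}(\BF_{q^{e_j}})$. By the Hasse-Davenport relation, the constant
$\gamma$ for $\BF_{q^e}$ equals $(-1)^{(d-1)(e-1)}\gamma^e$. So Theorem 3.3 gives
\[
\tag{4.1.1}
q^{(n-m)/2}[\wt A_\la]=\nu_\w\Theta_\la,
\]
where
\[
\tag{4.1.2}
\nu_\w=\epsilon^{d-1}\gamma^{n/d},\qquad
\epsilon=\epsilon(\wt G)=\prod_j(-1)^{(e_j-1)n_j/d}.
\]

We have $(\xi\la)^\flat=\xi^d\la^\flat$. On $Y$, the determinant is the $d$-th
power of the product of the roots of $c(g)$. Hence (2.2.2) gives
$\wt A_{\xi\la}=\wt A_\la\otimes\det^*\xi$. Restricting to $G$, we obtain
isomorphisms $t_\xi:\wt A_\la|_G\to\wt A_{\xi\la}|_G$ with
\[
\tag{4.1.3}
t_\xi t_{\xi'}=t_{\xi\xi'},\qquad \phi\circ F^*t_\xi=t_{\xi^q}\circ\phi.
\]
In particular $\Om=\Om_\la$ acts on $\wt A_\la|_G$. For $\eta\in\Om^\wedge$, let
$A_{\la,\eta,\w}$ be the summand on which $\Om$ acts by $\eta\iv$. If $\la$ and
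$\eta$ are $F$-stable, then $\phi$ restricts to a Weil structure on this summand,
and it satisfies the condition in (B).

\begin{stmt}{Lemma 4.2}
Each $A_{\la,\eta,\w}$ is a character sheaf of $G$.
\end{stmt}

\begin{proof}
The centre of $L\cap G$ is the kernel $T_1$ of the character
$\delta(z)=(z_1\cdots z_m)^d$ of $T$. It has $d$ components, and accordingly
$A_s|_{L\cap G}$ is a sum of $d$ cuspidal character sheaves. Induction commutes
with restriction to $G$. So by (2.4.1) and (A), $\wt A_\la|_G$ is a direct sum of
character sheaves, and is the $\IC$ extension of its restriction to $Y\cap G$. Its
endomorphism algebra is therefore that of $\CF_{\la^\flat}|_{c(Y\cap G)}$. It
suffices to show that this is the group algebra of $\Om$.

A Kummer local system on $T$ has a non-zero section over $T_1$ only if it is
isomorphic to some $\delta^*\xi$. In that case there are $d$ choices of $\xi$, each
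giving a section. These sections form a basis, because their ratios run through the
characters of $T_1/T_1^0$. Thus for direct sums $\CM,\CM'$ of Kummer local systems,
restriction gives
\[
\bigoplus_{\xi\in X}\Hom(\CM,\CM'\otimes\delta^*\xi)\simeq
\Hom(\CM|_{T_1},\CM'|_{T_1}).
\]
This remains true on the source of $\varpi$, which meets every component of $T_1$.
Take $\CM=\CM'=\varpi^*\CF_{\la^\flat}$ and pass to invariants under the covering
group. The endomorphism algebra becomes
$\bigoplus_\xi\Hom(\CF_{\la^\flat},\CF_{(\xi\la)^\flat})$. By 2.2 it has the basis
$\{t_\xi\mid\xi\in\Om\}$.
\end{proof}

\begin{stmt}{Theorem 4.3}
Let $G$ and $F$ be as in 1.1, with $p$ and $q$ arbitrary. As $(\la,\eta,\w)$ runs
over the triples of 1.4, $A_{\la,\eta,\w}$ runs once through the $F$-stable
character sheaves of $G$, and
\[
\chi_{A_{\la,\eta,\w}}=\nu_\w R_{\la,\eta,\w}.
\]
The scalar $\nu_\w$ is the fourth root of unity given by (3.1.1) and (4.1.2), where
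$d$ is the order of $\w$. For $G=SL_n$ it equals $\gamma^{n/d}$.
\end{stmt}

\begin{proof}
Let $x\in\Om_F$ and $\xi=\xi_x$. By (4.1.3), $t_\xi$ identifies the Weil structure
of $\wt A_{\xi\la}|_G$ with the Weil structure $t_{\xi^{q-1}}\circ\phi$ on
$\wt A_\la|_G$. The summands whose $\eta$ is not $F$-stable are permuted without
fixed points, so they do not contribute to the trace. Hence (4.1.1) gives
\[
\nu_\w\,\Theta_{\xi_x\la}|_{G^F}=
\sum_{\eta\in(\Om_F)^\wedge}\eta(x)\iv\chi_{A_{\la,\eta,\w}}.
\]
Fourier inversion on $\Om_F$ and (1.4.1) give the formula. Since the almost
characters form a basis, the sheaves $A_{\la,\eta,\w}$ are pairwise non-isomorphic,
and by (B) there are no other $F$-stable character sheaves.
\end{proof}

\para{4.4.}
The construction also locates $A=A_{\la,\eta,\w}$ in the classification by cuspidal
data, which is the purpose of [S3, Theorem 8.6]. The components of $T_1$ and of
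$Y\cap G$ are indexed by the $d$-th root of unity $\zeta=z_1\cdots z_m$. Write
$\zeta=y^{(q-1)/d}$ with $y\in\Fq^*$. If $\xi^{q-1}=\w$, then $\xi^d\in X^F$, and
passing from $\la$ to $\xi\la$ multiplies the Weil structure over $\zeta$ by
$\xi^d(\zeta)=\w(y)$. So $t_\w$ acts there by $\w(y)$.

Thus $A$ lies over the component with $\w(y)=\eta(\w)\iv$. Its cuspidal datum is
the part of $A_{s(\la^\flat)}|_{L\cap G}$ on this component. Inside the induced
complex it is the summand cut out by $E_{\la^\flat}$, through (2.2.1), and by
$\eta$.

The sheaf $A$ is cuspidal when $n_i=d$ for all $i$. In that case
\[
\tag{4.4.1}
\chi_A(zu)=q^{(n-m)/2}\vartheta(z)\kappa(u)
\]
for $z\in Z_G^F$ in the given component and $u$ regular unipotent, where
$\vartheta$ is the central character of $\pi_\la$. Since $\kappa=1$ on the Jordan
normal form, this is the normalization used in [S3, Theorem 7.9 (ii)].

\section{Parametrization of almost characters}

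\para{5.1.}
The parametrization in [S3, 2.7, 2.8] has the same form as 1.4, with
$\dot s=s(\la)$, $E=\sgn\otimes E_\la$ and $\Om_{s,E}=\Om$. It selects the base
characters $\rho_{1,x}$ differently. In its case (a), the base character is the
unique constituent of $\pi_{\xi_x\la}|_{G^F}$ occurring in a fixed generalized
Gelfand-Graev character of Jordan type $\mu$. In its cases (b) and (c), it is
obtained from the base character of a Levi subgroup by Harish-Chandra or twisted
induction.

We show that both rules give our $\rho_{1,x}$, for a suitable nilpotent element and
suitable coordinates on the Levi subgroup. Other choices replace all the
$\rho_{1,x}$ by their conjugates under a single $h\in\wt G^F$. This multiplies
$R_{\la,\eta,\w}$ by $\w(\det h)\iv$.

\para{5.2.}
For the first rule we can work one factor at a time, so take $\wt G=GL_n$. All
matrices here have entries in $\Fq$. Let $N$ be the lower triangular nilpotent
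Jordan matrix of type $\mu$, and put $\Lambda(1+x)=\psi(\Tr Nx)$. Let
\[
(h_1,\dots,h_n)=(\mu_1-1,\mu_1-3,\dots,1-\mu_1,\ \mu_2-1,\dots,1-\mu_2,\ \dots),
\]
and let $j(a)$ be the number of the Jordan block containing the index $a$. For real
$t\ge0$, give the matrix unit $e_{ab}$ the $t$-degree $h_a-h_b+t(j(b)-j(a))$. Let
$\Fn_t$ be the span of the matrix units of $t$-degree $>1$.

Since $N$ has $t$-degree $-2$, the function $\Lambda$ is a character of the group
$1+\Fn_t$. For large $t$ this pair is $(U^F,\psi_\mu)$. For $t=0$ it induces a
multiple of Kawanaka's generalized Gelfand-Graev character of type $\mu$ [K]. So
the next lemma shows that $\rho_{1,x}$ occurs in that character.

\begin{stmt}{Lemma 5.3}
An $SL_n(\Fq)$-module with a $\psi_\mu$-eigenvector for $U^F$ has a
$\Lambda$-eigenvector for $1+\Fn_0$.
\end{stmt}

\begin{proof}
We follow [GGS] and let $t$ decrease. The space $\Fn_t$ changes at finitely many
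values, and $\Fn_0\subset\Fn_t$ for small $t$. At a given $t>0$, let $\Fg^+$ and
$\Fg^-$ be the parts of $t$-degree $1$ above and below the diagonal blocks. Then
$\Fn_{t\pm\varepsilon}=\Fn_t\oplus\Fg^\pm$ for small $\varepsilon>0$.

Let $v$ be a $\Lambda$-eigenvector for $1+\Fn_{t+\varepsilon}$. The vector
$v'=\sum_{y\in\Fg^-}(1+y)v$ transforms by $\Lambda$ under $1+\Fn_{t-\varepsilon}$.
We must show that $v'\ne0$. Each $(1+y)v$ is an eigenvector for
$1+\Fn_{t+\varepsilon}$, with character
\[
1+x\mapsto\Lambda(1+x)\,\psi(\Tr x[y,N]).
\]
The centralizer of $N$ lies in $0$-degrees $\le0$, whereas $\Fg^-$ lies in positive
$0$-degrees. So $y\mapsto[y,N]$ is injective on $\Fg^-$. Its image lies in the part
of $t$-degree $-1$ below the diagonal blocks, which is dual to $\Fg^+$. Hence these
characters are distinct, and $v'\ne0$.
\end{proof}

\para{5.4.}
For the second rule, let $\wt M$ be an $F$-stable Levi subgroup of $\wt G$ whose
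blocks have sizes divisible by $d$, and put $M=\wt M\cap G$. Choose ordered bases
of the blocks which are permuted by $F$. This presents $\wt M$ as in 1.1, and
$M^\flat$ is an $F$-stable Levi subgroup of $G^\flat$, defined up to conjugacy.

By (2.3.1) and (2.3.2), the local systems $\CK$ of $\wt G$ and of $\wt M$ are
isomorphic on the irreducible variety $Y_{\wt G}\cap Y_{\wt M}$. The isomorphism
respects the trivializations of their $d$-th powers. So their Weil structures
differ by a $d$-th root of unity. Changing the bases by an element of $\wt M^F$, we
make this root equal to $1$. We then call the bases {\it adapted}. This condition is
transitive, and the standard bases of a standard Levi subgroup satisfy it.

Let $\pi$ be a representation of $\wt M^F$ with an operator $I$ as in 1.3. Since
$I$ commutes with $M^F$, it acts on the cohomology groups making up
$R_{\wt M}^{\wt G}(\pi)|_{G^F}=R_M^G(\pi|_{M^F})$, again as an operator of the kind
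in 1.3. Taking twisted traces defines
$R_{\wt M}^{\wt G}:C_\w(\wt M^F)\to C_\w(\wt G^F)$. This map is transitive, is
compatible with products, preserves Lusztig series and extends $\circ$. After
pulling back to $\wh G^F$ it is ordinary twisted induction.

\begin{stmt}{Proposition 5.5}
For adapted bases, $R_{\wt M}^{\wt G}\,\io=\io\,R_{M^\flat}^{G^\flat}$.
\end{stmt}

\begin{proof}
We may assume that $d>1$, so that $q>2$. Deligne-Lusztig characters span the class
functions on $M^{\flat F}$. So by transitivity we may assume that $M^\flat$ is a
torus $S$. By Proposition 2.4 (ii), and working one factor at a time, we may
further assume that
\[
\wt G^F=GL_{dm}(\Fq),\qquad\wt M^F=GL_d(\BF_{q^m}),\qquad S^F=\BF_{q^m}^*.
\]
For a character $\theta$ of $S^F$ write $R_{\wt M}^{\wt G}(\io\theta)=\io f_\theta$.
By Theorem 3.3, $f_\theta$ lies in the span of the Lusztig series of $R_S(\theta)$.

A proper $F$-stable Levi subgroup of $\wt M$ carries no non-zero function in
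$C_\w$, because $\w\circ\det$ is non-trivial on the rational points of its centre.
The Mackey formula for twisted induction and restriction holds for $q>2$ [BM].
Applied in $\wh G$, it shows that all proper Harish-Chandra restrictions of
$\io f_\theta$ vanish. The same then holds for $f_\theta$. So $f_\theta$ is a
combination of Deligne-Lusztig characters of the Coxeter torus $S$, and hence
$f_\theta=b_\theta R_S(\theta)$ for a scalar $b_\theta$.

We now use the character formula for twisted induction [DM, 12.2]. It shows first
that the value of $R_{\wt M}^{\wt G}(\io\theta)$ at $u_n$ depends only on the
unipotent values of $\io\theta$, so it does not depend on $\theta$. As
$R_S(\theta)(u_m)=1$, Proposition 2.4 (iii) gives $b_\theta=b_1$.

Next take $g=zu$, where $z$ generates the centre of $\wt M^F$ and $u$ is regular
unipotent in $\wt M^F$. The centralizer of $z$ is $\wt M$, and $\io1$ is supported
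on elements whose semisimple part is central in $\wt M$. The character formula
becomes
\[
R_{\wt M}^{\wt G}(\io1)(g)=\sum_{h\in N_G(M)^F/M^F}(\io1)(h\iv gh)
=m\,q^{(n-m)/2}\kappa(g),
\]
where the last step uses that the bases are adapted. Since $R_S(1)(g^\flat)=m$, we
get $b_1=1$.
\end{proof}

\para{5.6.}
In the cases (b) and (c) of [S3], the dual of $\wt M$ contains the centralizer of
$\dot s$, and $\la$ comes from a label $\la'$ of $\wt M$ with the same stabilizer
$\Om$. Let $\w$ generate $\Om^F$, and put $e=\epsilon(\wt G)\epsilon(\wt M)$. By
(1.2.1) and (4.1.2),
\[
\pi_{\la^\flat}=eR_{M^\flat}^{G^\flat}\pi_{\la'^\flat},\qquad
\pi_\la=e^dR_{\wt M}^{\wt G}\pi_{\la'},\qquad
\nu_\w(\wt G)=e^{d-1}\nu_\w(\wt M).
\]
Proposition 5.5 and (4.1.1) now give
$\Theta_\la=e^dR_{\wt M}^{\wt G}\Theta_{\la'}$, and likewise for each $\xi_x\la$.
The base character is the only constituent with coefficient $1$ in
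$\Theta_{\xi_x\la}|_{G^F}$. Hence $e^dR_M^G$ takes base characters to base
characters. This completes the identification announced in 5.1.

\para{5.7.}
Finally, [S3, 6.8] fixes the Weil structure of a non-cuspidal $A$ indirectly. One
starts from a cuspidal sheaf $A_0$ on an $F$-stable Levi subgroup, normalized as in
(4.4.1), such that $A$ occurs in $K=\ind A_0$. One then requires Frobenius to act
on $\Hom(A,K)$ as prescribed by a chosen extension of a representation of the
relative Weyl group. This prescribed operator has order bounded in terms of $n$.

We compute the Frobenius operator for our Weil structure on $A=A_{\la,\eta,\w}$.
Passing to adapted bases changes the Weil structure of $K$ by a $d$-th root of
unity. Then $K$ is a summand of $\IC_\w(\varpi_*\CL_s)|_G$, with the Weil structure
given by a permutation carrying $s$ to its Frobenius image. By the proof of Lemma
4.2,
\[
\Hom(A,K)=\bigoplus_{\xi\la}\Hom(\CF_{(\xi\la)^\flat},\varpi_*\CL_s)\otimes t_\xi,
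\]
with at most $n$ non-zero terms. On the first factor Frobenius acts through the
permutation and its sign, by (2.2.1). It sends $t_\xi$ to $t_{\xi^q}$, and
$t_{\xi\xi'}=\eta(\xi')\iv t_\xi$ on $A$ for $\xi'\in\Om$. So this operator also
has order bounded in terms of $n$.

The two operators are proportional, and their ratio converts one Weil structure
into the other. Thus in the conventions of [S3], the scalar of Theorem 4.3 is
multiplied by these explicit roots of unity and by the factor in 5.1. In particular
it lies in a cyclotomic field depending only on $n$, as asserted in
[S3, Theorem 7.9 (i)].

\end{document}
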